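# Convergence of the eigenfunction solution of the linearized Fokker–Planck equation for incompressible fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanski expressed the solution of the linearized Fokker–Planck equation for incompressible fluid as a formal series of eigenfunctions and studied the eigenvalues numerically. We determine when this series converges in a periodic box. The eigenfunctions are complete, but the series of modes with nonzero pressure has a critical time τ/α, where α is the damping coefficient and τ ≈ 1.72 is an explicit constant. After this time the series converges absolutely. Before it, the terms are unbounded for generic initial data. The critical time of the pressure series is exactly τ/(2α). The proof rests on a description of all roots of the characteristic equation: their multiplicities, the number of non-real roots, and their location at large wave numbers.

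**Keywords:** Fokker–Planck equation, incompressible fluid, eigenfunction expansion, spectral projections, incomplete gamma function

## 1. Introduction

Tanski [1] studied the system

$$\int n\,dv=0,\tag{1}$$

$$\partial_tn+v\cdot\nabla_xn-\alpha\nabla_v\cdot(vn)+\frac{\alpha}{k}\,\mu\,v\cdot\nabla_xp=k\Delta_vn\tag{2}$$

in a periodic box with sides $a_1,a_2,a_3$. Here

- $n(t,x,v)$ and $p(t,x)$ are the perturbations of density and pressure;
- $\alpha$ and $k$ are the damping and diffusion coefficients;
- $\mu(v)=(\alpha/2\pi k)^{3/2}e^{-\alpha|v|^2/2k}$.

For the Fourier mode $m\in\mathbb Z^3\setminus\{0\}$ he found eigenvalues $\alpha\xi$, where

$$1+\xi e^MM^{\xi-M-1}\gamma(1+M-\xi,M)=0,\qquad M=\frac{k}{\alpha^3}\sum_j\Big(\frac{2\pi m_j}{a_j}\Big)^2.\tag{3}$$

His computations for $M=1,\dots,9$ indicated that the roots have positive real parts and that all but finitely many are real. He left these observations unproved, and solved the Cauchy problem by a series whose convergence was not examined.

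We prove the observations and find the range of validity of the series. Define $\omega\approx3.591$, $w_*$ and $\tau_0>0$ by

$$\omega\log\omega=1+\omega,\qquad w_*=1+\omega,\qquad \tau_0=2\coth(\tau_0/2)\approx2.40,$$

and put

$$\tau=\frac1{w_*}\Big(2\sqrt{w_*}+\omega\log\frac{\sqrt{w_*}+1}{\sqrt{w_*}-1}\Big)\approx1.72.\tag{4}$$

The main result is Theorem 3. The critical values of $\alpha t$ are $\tau/2$ for the pressure, $\tau$ for the modes carrying pressure, and $\tau_0$ for the zero pressure modes.

The zero pressure modes belong to the usual Fokker–Planck operator. Wang [2, Appendix A] computed the norms of its spectral projections, and $\tau_0$ can be read from his formulas. We include this case only to complete the solution. The new constants are $\tau$ and $\tau/2$. They concern the roots of (3), which are not explicit and can collide.

A critical time for an eigenfunction expansion is known for the complex harmonic oscillator [3]. For $\gamma(a,x)$ itself, the large-$x$ location of the zeros in $a$ and the merging of real zeros into complex pairs go back to Mahler [4] and Kölbig [5]. Ng, Bhattacharjee and Skiff [6] treated the related plasma problem, where they found a complete discrete spectrum and recovered Landau's roots as a limit. Kummer's function appears as the characteristic function of self-adjoint Jacobi matrices in [7].

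## 2. Fourier decomposition of solution

Measure time, velocity, length and pressure in the units $1/\alpha$, $\sqrt{k/\alpha}$, $\sqrt{k/\alpha^3}$ and $k/\alpha$. With $n=\mu f$, equation (2) becomes

$$\partial_tf+v\cdot\nabla_xf+Nf+v\cdot\nabla_xp=0,\qquad N=v\cdot\nabla_v-\Delta_v.$$

Integration in $v$ shows that (1) forces $\operatorname{div}\int vn\,dv=0$. Let $\mathcal H$ be the subspace of $L^2(dx\,\mu\,dv)$ where both conditions hold. We normalize $p$ to have mean zero.

For $m=0$ the evolution is $e^{-tN}$, with its orthogonal Hermite expansion. For $m\ne0$ the wave vector has length $\sqrt M$, and $M\ge M_{\min}>0$. Let $v_\parallel$ be the velocity along the wave vector. Use the orthonormal basis $(-i)^j\mathrm{He}_j(v_\parallel)/\sqrt{j!}$, multiplied by normalized Hermite polynomials of degree $\ell$ in the transverse velocities. Then $N+v\cdot\nabla_x$ acts as $B+\ell$, where

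$$(Bu)_j=ju_j+\sqrt{M(j+1)}\,u_{j+1}-\sqrt{Mj}\,u_{j-1},\qquad j\ge0.\tag{5}$$

For $\ell\ge1$ there is no constraint and no pressure. For $\ell=0$ the constraints are $u_0=u_1=0$. Row 1 then gives the Fourier coefficient of the pressure, and the remaining rows give the dynamics:

$$p_m=\sqrt2\,u_2,\qquad \dot u=-Au.\tag{6}$$

Here $A$ is the matrix (5) restricted to $j\ge2$.

Both matrices have the form $N+V$, with $N=\operatorname{diag}(j)$ and $V$ skew-symmetric. We define them on the domain of $N$. Since $V(N+1)^{-1}$ is compact, their resolvents are compact, and $B$ and $A-2$ are maximal accretive. Thus the Cauchy problem is well posed in $\mathcal H$, and $\|f(t)\|\le e^{-t}\|f(0)\|$.

Keldysh's theorem [8, Ch. V, §10] states that the root vectors of $N_0+V$ are complete if $N_0$ is self-adjoint, $N_0^{-1}$ belongs to a Schatten class, and $VN_0^{-1}$ is compact. With $N_0=N+1$ it gives completeness for $A$ and $B$.

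Throughout we write

$$\xi=X+iY,\qquad z=\xi-M,\qquad w=\xi/M=\rho+i\eta.$$

A unit eigenvector of $A$ satisfies $X=\langle Nu,u\rangle$ and $|Y|\le2\sqrt{M\langle Nu,u\rangle}$. The coordinate vector $e_2$ is not an eigenvector. Hence

$$X>2,\qquad Y^2\le4MX.\tag{7}$$

## 3. Characteristic equation

For $\operatorname{Re}z<0$, and then by meromorphic continuation, put

$$\phi_j=\frac{M^{j/2}}{\sqrt{j!}}\int_0^1s^j(1-s)^{-z-1}e^{Ms}ds=\frac{M^{j/2}\sqrt{j!}}{(-z)_{j+1}}H_j,\tag{8}$$

where $H_j={}_1F_1(j+1;j+1-z;M)$. As $j\to\infty$, $H_j\to e^M$ locally uniformly. So $\phi/\Gamma(-z)$ is entire in $z$, is never the zero vector, and decays rapidly in $j$.

Integrating the derivative of $s^j(1-s)^{-z}e^{Ms}$ gives $(B-\xi)\phi=e_0$. Define

$$D(\xi)=\sqrt M\phi_1=1+\xi\phi_0.$$

The left side of (3) equals

$$1+\xi\int_0^1(1-s)^{-z}e^{Ms}ds=-zD/M.\tag{9}$$

The function $D$ has simple poles at $z=0,1,2,\dots$. Its zeros are therefore exactly the roots of (3).

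If $u$ solves the homogeneous recurrence, then $\sqrt{j+1}\,(u_{j+1}\phi_j-u_j\phi_{j+1})/\Gamma(-z)$ has constant modulus. Hence every square summable solution is a multiple of $\phi/\Gamma(-z)$. It follows that $B$ has the eigenvalues $M+j$, and that the eigenvalues of $A$ are the zeros of $D$.

Write $\check\phi=(\phi_j)_{j\ge2}$. Then

$$(B-\xi)^{-1}e_0=\phi,\qquad (A-\xi)^{-1}e_2=\check\phi/(\sqrt2D).$$

The vectors $e_0$ and $e_2$ are cyclic, and the eigenspaces are one-dimensional. So the eigenvalues of $B$ are simple, and algebraic multiplicities for $A$ equal the orders of the zeros of $D$.

At a root, rows 0 and 1 give

$$\phi_0=-1/\xi,\qquad\phi_1=0,\qquad\phi_2=-1/(\sqrt2\,\xi).\tag{10}$$

Let $\mathcal J=\operatorname{diag}((-1)^j)$, so that $A^T=\mathcal JA\mathcal J$. The spectral projection at a simple root is then a multiple of $\check\phi(\mathcal J\check\phi)^T$. The residue of the $(2,2)$ entry of the resolvent fixes the factor:

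$$P=\frac{\xi}{D'(\xi)}\,\check\phi\,(\mathcal J\check\phi)^T.\tag{11}$$

We need one more form of $D$. Let $q(s)=M(e^s-1-s)$ and $S=e^{-q}$, and put

$$L=1-\xi\int_0^\infty e^{-\xi s}S(s)\,ds,\qquad R=\frac{\pi\xi e^MM^z}{\Gamma(1+z)L}.$$

Substitute $\gamma(-z,M)=\Gamma(-z)-\Gamma(-z,M)$ in $\phi_0=e^MM^z\gamma(-z,M)$. This gives

$$D=L+\xi e^MM^z\Gamma(-z)=L(1-\Psi),\qquad\Psi=\frac{R}{\sin\pi z}.\tag{12}$$

Repeated integration by parts yields

$$L=\frac M{\xi^2}+\frac M{\xi^3}-\frac1{\xi^3}\int_0^\infty e^{-\xi s}S^{(4)}ds.$$

We have $q'\le q+\sqrt{2Mq}$, and all higher derivatives of $q$ equal $M+q'=Me^s$. Therefore $|S^{(4)}|\le CM^2e^{-Ms^2/4}$ for $M\ge1$, and $|S^{(4)}|\le CMe^s$ for $M\le1$. Uniformly for $M>0$ and $X\ge3/2$,

$$L=\frac M{\xi^2}\Big(1+O\Big(\frac{\sqrt{1+M}}{|\xi|}\Big)\Big).\tag{13}$$

## 4. Roots for fixed wave number

**Real roots.** By (9) and (7), there are no real roots with $z<1$. For real $z>0$, integration by parts gives $L=\xi e^MM^zI$, where

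$$I=\int_M^\infty\frac{s^{-z}e^{-s}}{(s+z)^2}\,ds,\qquad\text{so that}\qquad R=\frac{\pi}{\Gamma(1+z)I}>0.\tag{14}$$

Real roots solve $\sin\pi z=R$. They therefore lie in the intervals $2\nu<z<2\nu+1$, $\nu\ge1$.

**Distant roots.** Suppose that $\operatorname{Re}z>2$ at a root, and that $L\ne0$ and $|R|<1/2$ in the unit disc about it. Since $|\sin\pi z|\ge2\operatorname{dist}(z,\mathbb Z)$, the root is within $1/4$ of an integer. By Rouché's theorem it is the only root that close to this integer. So it is real.

Now let $X\ge C_0(1+M)$. By (7), (13) and Stirling's formula, on the unit disc about the root we have

$$|R|\le CX^3(CM/X)^{\operatorname{Re}z-1}.$$

Hence, for a large absolute constant $C_0$,

$$\text{every root with }X\ge C_0(1+M)\text{ is real.}\tag{15}$$

**A label for each root.** Let $u$ solve the rows $j\ge1$ of $Bu=\xi u$, and put $F_j=\sqrt{M(j+1)}\operatorname{Re}(u_{j+1}\bar u_j)$. Then

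$$F_{j-1}-F_j=(j-X)|u_j|^2.\tag{16}$$

At a root take $u=\phi$, so that $F_1=0$ and $F_j\to0$. For $j\ge2$,

$$F_j=\sum_{r=2}^j(X-r)|\phi_r|^2=\sum_{r>j}(r-X)|\phi_r|^2>0.$$

Positivity follows from the first sum when $j\le X$ and from the second when $j>X$. Thus every ratio $\phi_{j+1}/\phi_j$, $j\ge2$, has positive real part.

For a root with $Y\ge0$ and for large $j$, define $\nu$ by

$$2\pi\nu=\operatorname{Arg}\xi+\operatorname{Arg}H_j-\pi-\sum_{r=0}^j\arg(r-z)-\sum_{r=2}^{j-1}\operatorname{Arg}\frac{\phi_{r+1}}{\phi_r}.\tag{17}$$

Here $\arg(r-z)\in[-\pi,0]$, and Arg is the principal value. By (8) and (10), $\nu$ is an integer.

For large $j$, increasing $j$ by one changes the right side by less than $\pi/4+\pi+\pi/2<2\pi$. So $\nu$ is independent of large $j$, locally uniformly in $(M,\xi)$. All terms of (17) are continuous. For a real root with $2\nu<z<2\nu+1$, formula (17) returns this same $\nu$.

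Give conjugate roots the same label. The label is then locally constant on the set of all pairs $(M,\xi)$ with $D=0$.

By (7) and (15), the roots with a given label stay bounded for bounded $M$. Their total multiplicity is therefore independent of $M$. As $M\to0$,

$$\frac{D}{M\Gamma(-z)}=\frac{H_1}{\Gamma(2-z)}\longrightarrow\frac1{\Gamma(2-z)}.$$

In a fixed disc the roots are then simple, real, and close to $z=2,3,\dots$. Hence each label $\nu\ge1$ has total multiplicity exactly two, and no other label occurs.

**Collisions.** For $z\ge2$, (14) shows that $R$ increases strictly from $0$ to $\infty$ with $M$. So each $z\in(2\nu,2\nu+1)$ is a root for exactly one value $M(z)$. This function is continuous and tends to zero at both ends of the interval. Call its maximum $M_\nu$. The interval contains two distinct roots for $M<M_\nu$, a double root for $M=M_\nu$, and no root for $M>M_\nu$.

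By (14), $\log R$ is concave in $z>0$. Let $z\in(2\nu,2\nu+1)$ be a root and put $z_0=z-2\nu$. By (9), $D<0$ at $z_0$, so

$$R(z_0)>\sin\pi z_0=R(z).$$

Concavity gives $R(z+2)<R(z)=\sin\pi(z+2)$. Hence $M(z+2)>M(z)$, and $M_{\nu+1}>M_\nu$.

Finally, for fixed $M$ and integer $j\to\infty$, (13) gives $R\sim\pi e^MM^{j-1}j^3/j!$ at $z=j$. Together with (15) and the Rouché argument, this proves the following.

> **Theorem 1.** There are numbers $0<M_1<M_2<\dots\to\infty$ such that the roots of (3) form pairs $\nu=1,2,\dots$ of the following kind.
>
> - For $M<M_\nu$, the pair consists of two simple roots in $(M+2\nu,M+2\nu+1)$.
> - For $M=M_\nu$, it is one double root in this interval.
> - For $M>M_\nu$, it consists of two simple non-real conjugate roots.
>
> All roots have real part greater than 2. For fixed $M$, the distant roots are
> $$\xi=M+j+(-1)^j\,\frac{e^MM^{j-1}j^3}{j!}\,(1+o(1)),\qquad j\to\infty.$$

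## 5. Roots for large wave numbers

**The limiting arc.** Put

$$\mathcal K(w)=w+(1-w)\log(1-w),\qquad h=\operatorname{Re}\mathcal K.$$

On the real axis, $h>0$ on $(0,w_*)$ and $h<0$ on $(w_*,\infty)$. For $\eta>0$,

$$h_\rho=-\log|1-w|,\qquad h_\eta=-\beta,\qquad\beta=|\arg(1-w)|.$$

So the zeros of $h$ with $\rho>0$ form an arc $\mathcal C$, symmetric about the real axis. Its upper half is a graph over $0<\rho\le w_*$ joining $0$ to $w_*$.

At the highest point of the arc, $|1-w|=1$. There $h=0$ reads $\tan(\beta/2)=\beta$, and the height is $\eta_{\max}=\sin\beta\approx0.72$.

On the upper half of $\mathcal C$ we have $h(\rho)=\int_0^\eta\beta\,d\eta'$. For $\rho\le1$, use $\beta\ge\pi\eta'/4$ and $h(\rho)\le\rho^2$. For $\rho\ge1$, use $\beta\ge\pi/2$ and the concavity bound $h(\rho)\le(w_*-\rho)\log\omega$. We obtain

$$\eta^2\le|\eta|\le\min(1.6\rho,\;w_*-\rho).$$

Since $4\omega/w_*^2>2/3$, considering $\rho\le2$ and $\rho\ge2$ separately gives

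$$\eta^2\le\frac{4\omega}{w_*^2}\,\rho\,(w_*-\rho)\qquad\text{on }\mathcal C.\tag{18}$$

**The scale $\sqrt M$.** In (8) put $1-s=e^{-r/\sqrt M}$. Dominated convergence, using $y-1+e^{-y}\ge y^2/(2+y)$, gives

$$D(\sqrt M\zeta)\to D_\infty(\zeta)=\int_0^\infty re^{\zeta r-r^2/2}dr$$

locally uniformly. The limit is entire of finite order and behaves like $\zeta^{-2}$ as $\zeta\to-\infty$. By Hadamard's theorem it has zeros. They are simple, because $D_\infty''=\zeta D_\infty'+2D_\infty$, and they are non-real.

By (7) and Hurwitz's theorem, their real parts are nonnegative. They are in fact positive, because $D_\infty(0)=1$ and $\operatorname{Im}D_\infty(iy)=\sqrt{\pi/2}\,ye^{-y^2/2}$.

**Four cases.** Take any sequence of roots with $M\ge M_{\min}$ and $M+X\to\infty$. Put $\zeta=\xi/\sqrt M$. We claim that some subsequence is of one of these types:

- **(a)** $\zeta$ tends to a zero of $D_\infty$;
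- **(b)** $|\zeta|\to\infty$, $w\to0$, and $|Y|\sim X$;
- **(c)** $w\to w_0\in\mathcal C$;
- **(d)** the roots are real, and $w\to w_0\in(w_*,\infty]$.

If $|w|\to\infty$, then (7) and (15) give (d). Otherwise we may assume $M\to\infty$ and $w\to w_0$. Bounded $\zeta$ gives (a). If $|\zeta|\to\infty$ and $w_0=0$, then (13) and Stirling's formula give

$$1=|\Psi|\asymp|\zeta|^3\exp\big(\tfrac12\operatorname{Re}\zeta^2+o(|\zeta|^2)\big),$$

which is (b).

Now let $w_0\ne0$. Then $\operatorname{Re}w_0>0$ by (7). Stirling's formula gives

$$\log|\Psi|=Mh(w)+O(\log X)\quad\text{if }|Y|\ge1\text{ or }\operatorname{Re}z\le-\tfrac12,$$

$$\log|R|=Mh(\rho)+O(\log X)\quad\text{if }|Y|\le2\text{ and }\operatorname{Re}z\ge-\tfrac12.\tag{19}$$

Under the first condition we get (c). If it fails, then $w_0\ge1$ is real and $R=\sin\pi z$ is bounded, so $w_0\ge w_*$. When $w_0>w_*$, the Rouché argument of Section 4 shows that the roots are real. This proves the claim.

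Formula (19) also holds uniformly in case (d) with $w_0=\infty$. The claim implies, for all roots with $M\ge M_{\min}$,

$$M\le CX^2,\qquad|Y|\le CX.\tag{20}$$

**Consequences.** In the quadrant $\rho,\eta>0$, a branch of $M^{-1}\log\Psi(Mw)$ tends locally uniformly to $\mathcal K(w)$. Given a non-real $w_0\in\mathcal C$, choose integers $j_M$ with $2\pi ij_M/M\to\mathcal K(w_0)$. Hurwitz's theorem, applied to $\log\Psi=2\pi ij_M$, gives roots with $w\to w_0$.

For real $w$ near $w_*$, Stirling's formula gives $R\asymp M^{3/2}e^{Mh(w)}$. At

$$z=\omega M+\frac{3\log M}{2\log\omega}+r,$$

with $r$ bounded and $M$ large, we thus have $R\asymp\omega^{-r}$, with constants independent of $r$. For a large fixed $r_0$, an interval $(2\nu,2\nu+1)$ near $r=-r_0$ has $R>1$ and contains no roots. One near $r=r_0$ has $R<1$ and contains roots. Since the $M_\nu$ increase, this counts the non-real pairs.

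Finally, let $\sigma$ be the infimum of the real parts of the zeros of $D_\infty$. Hurwitz's theorem gives $\limsup_{M\to\infty}(\min X)/\sqrt M\le\sigma$. The least damped roots must therefore be of type (a). So $\sigma$ is attained, is positive, and is the limit.

> **Theorem 2.** As $M\to\infty$, the number of non-real roots is
> $$\omega M+\frac{3}{2\log\omega}\log M+O(1).$$
> The limit points of $\xi/M$ over these roots form $\mathcal C\cup\{0\}$, and $\max|Y|\sim\eta_{\max}M$. The least damped roots satisfy $X\sim\sigma\sqrt M$ and $|Y|\asymp\sqrt M$.

## 6. Norms of eigenvectors

Let $u$ be a nonzero square summable solution of the rows $j\ge1$ of $Bu=\xi u$. Put $U=(|u_0|^2+|u_1|^2)^{1/2}$. Assume $M\ge M_{\min}$, the bounds (20), and $X\to\infty$. We do not require $\xi$ to be a root.

With $J=\lceil X\rceil$, summing (16) gives $\sum_{j>J}|u_j|^2\le F_J$. Hence

$$\|u\|\le CX\max_{j\le J+1}|u_j|.$$

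The recurrence is $(u_{j+1},u_j)^T=T_j(u_j,u_{j-1})^T$, where

$$T_j=\begin{pmatrix}2y_j&b_j\\1&0\end{pmatrix},\qquad y_j=\frac{\xi-j}{2\sqrt{M(j+1)}},\qquad b_j=\sqrt{\frac j{j+1}}.$$

Replace the entries by their moduli and $b_j$ by 1. The resulting matrix is symmetric, and its norm gives

$$\log\|T_j\|\le\operatorname{arsinh}|y_j|.\tag{21}$$

**Real $\xi$.** Define

$$c(w)=\int_0^w\operatorname{arsinh}\frac{w-s}{2\sqrt s}\,ds=(w-1)\log(1+\sqrt w)+\sqrt w-\frac w2.$$

Both expressions vanish at $0$ and have derivative $\log(1+\sqrt w)$.

By monotonicity, $\sum_{1\le j\le X}\operatorname{arsinh}y_j$ lies between the integrals of $\operatorname{arsinh}\frac{X-s}{2\sqrt{Ms}}$ over $[2,X]$ and over $[0,X]$. The sum is therefore $Mc(w)+O(\log X)$. With (21), this bounds $\log(\|u\|/U)$ from above.

For the reverse bound, assume $u_0,u_1\ge0$. For $j\le X$, the numbers $\beta_j=\sqrt{y_j^2+b_j}-y_j$ increase with $j$ and satisfy $1/(CX)\le\beta_j\le1$. The recurrence gives

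$$u_{j+1}+\beta_ju_j=\frac{b_j}{\beta_j}(u_j+\beta_ju_{j-1})\ge\sqrt{b_j}\,e^{\operatorname{arsinh}y_j}(u_j+\beta_{j-1}u_{j-1}),$$

where $\beta_0=\beta_1$. Multiply these inequalities and use $\prod_{j\le X}b_j\asymp X^{-1/2}$. We obtain

$$\log(\|u\|/U)=Mc(w)+O(\log X).\tag{22}$$

This applies to the eigenvectors of $B$ and, by (10), to $-\phi$ at real roots.

**Small $w$.** If $w\to0$, then $\sum_{j\le J}|y_j|\le CX\sqrt{X/M}=o(X)$. So $\log(\|u\|/U)=o(X)$.

**The arc.** Let $w\to\rho+i\eta\in\mathcal C$, and fix $\varepsilon>0$. By (21), the indices $j\le\varepsilon X$ contribute at most $C\sqrt\varepsilon X$ to the logarithm of the product. For $\varepsilon X\le j\le J$ we have, uniformly, $T_j=T(j/X)+o(1)$, where

$$T(s)=\begin{pmatrix}2y(s)&1\\1&0\end{pmatrix},\qquad y(s)=\frac{\rho(1-s)+i\eta}{2\sqrt{\rho s}}.$$

The eigenvalues of $T(s)$ are $e^\theta$ and $-e^{-\theta}$, with $\sinh\theta=y(s)$. Put $y_*(s)=\sqrt{w_*}(1-s)/(2\sqrt s)$. The inequality $|\operatorname{Re}\theta|\le\operatorname{arsinh}y_*$ holds when $y$ lies in the ellipse with semi-axes $y_*$ and $\sqrt{1+y_*^2}$. This condition reads

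$$\frac\rho{w_*}+\frac{\eta^2}{\rho\,(4s+w_*(1-s)^2)}\le1.$$

The minimum of $4s+w_*(1-s)^2$ is $4\omega/w_*$. So (18) ensures the condition for every $s$.

Triangularization now gives, for every integer $b\ge1$,

$$\|T(s)^b\|\le C_\varepsilon b\,e^{b\operatorname{arsinh}y_*(s)},\qquad\varepsilon\le s\le1.$$

Split each partial product of the $T_j$ into blocks of fixed length $b$. Each full block differs from some $T(s)^b$ by $o(1)$, uniformly, and the leftover factors are bounded. Thus

$$\limsup\frac{\log(\|u\|/U)}X\le C\sqrt\varepsilon+\frac{\log(C_\varepsilon b)}b+\int_0^1\operatorname{arsinh}y_*(s)\,ds.$$

The integral equals $c(w_*)/w_*$. Since $h(w_*)=0$, it equals $\tau/2$; see (24) below. Let $b\to\infty$ and then $\varepsilon\to0$. Including the case of small $w$, we have proved

$$\|u\|\le Ue^{\tau X/2+o(X)}\qquad\text{if }w\to w_0\in\mathcal C\cup\{0\}.\tag{23}$$

**The rate function.** For $w\ge1$ put

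$$g(w)=2c(w)+h(w)=2\sqrt w+(w-1)\log\frac{\sqrt w+1}{\sqrt w-1}.\tag{24}$$

Then $wg'-g=\log\frac{\sqrt w+1}{\sqrt w-1}-2\sqrt w$. This decreases and vanishes where $\sqrt w=\coth\sqrt w$, that is, at $w=\tau_0^2/4<w_*$. Hence

$$\max_{w\ge1}\frac{g(w)}w=\tau_0,\qquad\max_{w\ge w_*}\frac{g(w)}w=\frac{g(w_*)}{w_*}=\tau.\tag{25}$$

## 7. Solution of Cauchy problem

Let $\Pi_\nu$ be the rank two spectral projection of $A$ for the pair $\nu$, and put $E_\nu(t)=e^{-tA}\Pi_\nu$. Keeping each pair together removes the singularity of (11) at $M=M_\nu$.

Let $Q_j$ be the spectral projection of $B$ at $M+j$. Let $u^{m,\ell}$ denote the components of the initial value with Fourier index $m$ and transverse degree $\ell$. Omitting the factors $e^{2\pi i\sum m_jx_j/a_j}$, the three series are

$$\sum_{m\ne0,\;\nu}E_\nu(t)u^{m,0},\tag{26}$$

$$\sum_{m\ne0,\;\nu}\sqrt2\,e_2^TE_\nu(t)u^{m,0},\tag{27}$$

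$$\sum_{m\ne0,\;j\ge0,\;\ell\ge1}e^{-t(M+j+\ell)}Q_ju^{m,\ell}.\tag{28}$$

They represent the modes carrying pressure, the pressure, and the zero pressure modes.

The two roots of a pair have real parts differing by less than 1, and $X$ will denote either. We claim that for fixed $t$, uniformly in $m$ and $\nu$,

$$\|E_\nu(t)\|\le e^{(\tau-t)X+o(X)},\qquad\|e_2^TE_\nu(t)\|\le e^{(\tau/2-t)X+o(X)}.\tag{29}$$

It suffices to check this along subsequences of types (a)–(d). At a simple root, (10) and (11) give $U=1/|\xi|$, $\|\check\phi\|\asymp\|\phi\|$ and

$$\|P\|=\frac{|\xi|\,\|\check\phi\|^2}{|D'|},\qquad\|e_2^TP\|=\frac{\|\check\phi\|}{\sqrt2\,|D'|}.\tag{30}$$

In cases (a)–(c), by (23), a bound $|D'|\ge X^{-C}$ at both roots is therefore enough.

**1) Roots away from the real axis.** In case (a), $\sqrt MD'$ has a nonzero limit.

In cases (b) and (c), $|L|\sim M/|\xi|^2$. Cauchy's estimate applied to (13), on a disc of radius $X/2$, gives $L'/L=O(1/X)$. At a root, (12) then yields

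$$D'=-L\chi,\qquad\chi=\log M-\frac{\Gamma'}{\Gamma}(-z)+O(1/X).$$

In case (b), $\chi=-\log(1-w)+O(1/X)\sim w$, because $|w|X\asymp|\zeta|^2\to\infty$.

In case (c), suppose that $|Y|$ stays away from zero. Then

$$|\operatorname{Im}\chi|\ge|Y|\sum_{j\ge0}|z-j|^{-2}-O(1/X)$$

also stays away from zero. If $w_0$ is non-real, use the terms $j\le M$. If $w_0=w_*$, use the terms $0\le j-\operatorname{Re}z\le1+|Y|$. This gives the required bound on $D'$.

**2) The junction with the real axis.** The rest of case (c) has $Y\to0$ and $w\to w_*$. Put $G=\sin\pi z-R$. At a root,

$$|D'|=|L|\,|G'|/|R|,\qquad|R|=|\sin\pi z|\le2.\tag{31}$$

If $G'$ stays away from zero, we again have the required bound.

Suppose instead that $G'\to0$ at one root of the pair. Locally uniformly in $\delta$, $R(z+\delta)/R(z)\to\omega^{-\delta}$. Along a subsequence, $z$ tends modulo 2 to a real $\theta$, and

$$G(z+\delta)\to G_\infty(\delta)=\sin\pi(\theta+\delta)-\omega^{-\delta}\sin\pi\theta.$$

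The condition $G_\infty'(0)=0$ forces $\sin\pi\theta\ne0$. Hence

$$G_\infty''(0)=-(\pi^2+\log^2\omega)\sin\pi\theta\ne0.$$

A small circle of fixed radius about $\operatorname{Re}z$ therefore encloses exactly two roots and no integer. These roots are conjugate or lie in the same real interval, so they are the pair $\nu$. By (11),

$$E_\nu(t)=\frac1{2\pi i}\oint e^{-t\xi}\,\frac{\xi\,\check\phi\,(\mathcal J\check\phi)^T}{D(\xi)}\,d\xi.$$

By continuity in $M$, this also holds at a double root.

On the circle, $|D|=|LG/\sin\pi z|\asymp1/X$. Rows 0 and 1 then show that $\phi_0,\phi_1,\phi_2$ are bounded. Applying (23) on the circle proves (29).

**3) The real tail.** In case (d), $R\to0$ on unit discs about the roots. So each root approaches an integer value of $z$, and $|G'|\to\pi$. Combining (19), (22), (30) and (31) gives

$$\log\|P\|=Mg(w)+O(\log X),\qquad\log\|e_2^TP\|=\tfrac12M\big(g(w)+h(w)\big)+O(\log X).\tag{32}$$

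Here $h(w)\le0$. Now (25) completes the proof of (29).

**4) Summation.** By (20), roots with $X\le T$ occur in only $O(T^3)$ Fourier modes. By Theorems 1 and 2, each of these modes has $O(T^2)$ such pairs. So (29) gives absolute convergence in operator norm of (26) for $t>\tau$, and of (27) for $t>\tau/2$.

On root vectors, the sums agree with the semigroup and with the pressure (6). By completeness, they agree on all initial values.

**5) Divergence.** Fix $w_0>w_*$. Let $M\to\infty$ through the Fourier modes, with $2\nu\sim(w_0-1)M$. By Theorem 2, the pair consists of real roots $\xi^-<\xi^+$, and by step 3, $\xi^+-\xi^-\to1$. We have

$$e^{-t\xi^+}P^+=\frac{A-\xi^-}{\xi^+-\xi^-}\,E_\nu(t).$$

Write $A$ on the range of $\Pi_\nu$ in triangular form in an orthonormal basis. Accretivity bounds the off-diagonal entry by $2\sqrt{\xi^+\xi^-}$. Therefore

$$e^{-t\xi^+}\|P^+\|\le CX\|E_\nu(t)\|,\qquad e^{-t\xi^+}\|P^+e_2\|\le CX\|E_\nu(t)e_2\|.$$

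Since $A^T=\mathcal JA\mathcal J$, these columns have the same norms as the corresponding rows.

As $w_0\downarrow w_*$, we have $g(w_0)/w_0\to\tau$ and $h(w_0)\to0$. Choose $w_0$ close to $w_*$ and apply (32). The terms of (26) then have unbounded operator norms if $t<\tau$, and those of (27) if $t<\tau/2$. By the uniform boundedness principle, the terms are unbounded for a dense $G_\delta$ set of initial values.

**6) Zero pressure modes.** The residue of $\phi_0$ at $z=j$ gives $|(Q_j)_{00}|=e^MM^j/j!$. As for $A$, we have $\|Q_j\|=|(Q_j)_{00}|\,\|u\|^2/|u_0|^2$, where $u$ is the eigenvector. By (22) and Stirling's formula, with $X=M+j$,

$$\log\|Q_j\|=Mg(w)+O(\log X).$$

By (25), the series (28) converges absolutely for $t>\tau_0$. For $t<\tau_0$ its terms with $\ell=1$ and $w\to\tau_0^2/4$ are unbounded.

**7) One Fourier mode.** For fixed $M$, $Mg(w)\sim4\sqrt{MX}$ as $X\to\infty$. So the norms of $P$ and $Q_j$ tend to infinity, but more slowly than any exponential in $X$.

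Returning to the original time variable, we have proved the main result.

> **Theorem 3.** Consider (1), (2) in any periodic box, with initial values in $\mathcal H$. The root vectors are complete in $\mathcal H$. The three series have the following critical times.
>
> | Series | Critical value of $\alpha t$ |
> |---|---|
> | pressure, (27) | $\tau/2\approx0.86$ |
> | modes carrying pressure, (26) | $\tau\approx1.72$ |
> | zero pressure modes, (28) | $\tau_0\approx2.40$ |
>
> After its critical time, each series converges absolutely in operator norm to the corresponding part of the solution. At each earlier time, its terms are unbounded for a dense $G_\delta$ set of initial values, so no ordering of these terms converges.
>
> Within one Fourier mode $m\ne0$, the series converge for every $t>0$, although the normalized root vectors do not form a basis.

## DISCUSSION

The critical times do not depend on the box or on the diffusion coefficient. The constant $\tau$ comes from the point $\xi\approx w_*M$, where the arc of complex roots meets the real tail. Thus the modes that limit convergence are far from the least damped ones.

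Before the critical time, the method of [1] is still valid as an iterated sum. By step 7 and orthogonality of the Fourier modes, one may sum first over all roots for each $m$, and then over $m$. What fails is treating all the modes as a single series, for example in order of damping rate.

Theorem 1 confirms that the modes are damped, that finitely many roots are complex, and that the real roots approach the poles. One further observation of [1], that the least damped modes oscillate fastest, is false for large $M$. By Theorem 2 their frequencies have order $\sqrt M$, while other modes reach $\eta_{\max}M$. Incompressibility also lowers the least damping rate of a short wave from $\alpha M$ to about $\alpha\sigma\sqrt M$.

We have not decided convergence at the critical instants themselves.

## REFERENCES

[1] I. A. Tanski. Solution of linearized Fokker–Planck equation for incompressible fluid. arXiv preprint, June 2009.

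[2] X. P. Wang. Large-time asymptotics of solutions to the Kramers–Fokker–Planck equation with a short-range potential. Comm. Math. Phys. 336 (2015); arXiv:1403.0841.

[3] E. B. Davies, A. B. J. Kuijlaars. Spectral asymptotics of the non-self-adjoint harmonic oscillator. J. London Math. Soc. 70 (2004), 420–426.

[4] K. Mahler. Über die Nullstellen der unvollständigen Gammafunktionen. Rend. Circ. Mat. Palermo 54 (1930), 1–41.

[5] K. S. Kölbig. Complex zeros of an incomplete Riemann zeta function and of the incomplete gamma function. Math. Comp. 24 (1970), 679–696; On the zeros of the incomplete gamma function. Math. Comp. 26 (1972), 751–755.

[6] C. S. Ng, A. Bhattacharjee, F. Skiff. Kinetic eigenmodes and discrete spectrum of plasma oscillations in a weakly collisional plasma. Phys. Rev. Lett. 83 (1999), 1974–1977; Complete spectrum of kinetic eigenmodes for plasma oscillations in a weakly collisional plasma. Phys. Rev. Lett. 92 (2004), 065002.

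[7] F. Štampach, P. Šťovíček. Special functions and spectrum of Jacobi matrices. arXiv:1301.2125.

[8] I. C. Gohberg, M. G. Krein. Introduction to the Theory of Linear Nonselfadjoint Operators. American Mathematical Society, 1969.
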